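# A short proof of the Holm–Jørgensen correspondence between cluster tilting and support tilting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal U$ be a cluster tilting subcategory of a triangulated category $\mathsf D$. Under finiteness assumptions on $\mathsf D/\mathcal U$, Holm and Jørgensen proved that cluster tilting subcategories of $\mathsf D$ project to support tilting subcategories of $\mathsf D/\mathcal U$, and that support tilting subcategories stable under $S\Sigma^{-2}$ lift uniquely. We give short direct proofs of both theorems. The lifting argument needs neither finite length nor finite global dimension, and it shows that the lift is cluster tilting.

## 1. Introduction

We keep the setting of [HJ]. Let $k$ be an algebraically closed field. Let $\mathsf D$ be a skeletally small $k$-linear triangulated category with finite dimensional Hom spaces, split idempotents, suspension $\Sigma$ and Serre functor $S$. Put $F=S\Sigma^{-2}$. Subcategories, including images of subcategories, are taken to be full and closed under isomorphism.

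A subcategory $\mathcal V$ is *rigid* if $\mathsf D(\mathcal V,\Sigma\mathcal V)=0$. It is *maximal 1-orthogonal* if
$$\mathcal V=\{z\mid \mathsf D(\mathcal V,\Sigma z)=0\}=\{z\mid \mathsf D(z,\Sigma\mathcal V)=0\},$$
and *cluster tilting* if it is in addition precovering and preenveloping.

Fix a cluster tilting subcategory $\mathcal U$. Let $H\colon\mathsf D\to\mathsf A=\mathsf D/\mathcal U$ be the projection to the quotient by the morphisms factoring through $\mathcal U$. The category $\mathsf A$ is abelian [KZ], and all Ext groups are taken in $\mathsf A$. Since $F\mathcal U=\mathcal U$ (Lemma 1), $F$ induces an autoequivalence of $\mathsf A$, with $FH=HF$.

For $\mathcal S\subseteq\mathsf A$, let $\operatorname{Fac}\mathcal S$ consist of the quotients of objects of $\mathcal S$. Following [HJ], $\mathcal S$ is *support tilting* if:

- **(S1)** it is closed under finite direct sums and direct summands;
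- **(S2)** it is precovering and preenveloping;
- **(S3)** $\operatorname{Ext}^2(\mathcal S,-)=0$;
- **(S4)** $\operatorname{Ext}^1(\mathcal S,\mathcal S)=0$;
- **(S5)** if $N$ is a subquotient of an object of $\mathcal S$ and $\operatorname{Ext}^1(\mathcal S,N)=0$, then $N\in\operatorname{Fac}\mathcal S$.

We prove the two main theorems of [HJ], keeping their names.

**Theorem B.** *If $\mathsf A$ has finite global dimension and $\mathcal V\subseteq\mathsf D$ is cluster tilting, then $H\mathcal V$ is support tilting.*

**Theorem C.** *Let $\mathcal S\subseteq\mathsf A$ be support tilting with $F\mathcal S=\mathcal S$. Then there is a unique maximal 1-orthogonal subcategory $\mathcal X\subseteq\mathsf D$ with $H\mathcal X=\mathcal S$. Moreover, $\mathcal X$ is cluster tilting.*

In [HJ], Theorem C also assumes that $\mathsf A$ has finite global dimension and that its objects have finite length, and it does not include the last sentence.

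### Previous proofs

The theorems generalise a bijection of Ingalls and Thomas [IT] for cluster categories. I know of two routes to them.

The original route [HJ] starts from two formulas for $\operatorname{Ext}^1$, valid for objects of finite projective or injective dimension without summands in $\mathcal U$. Theorem B then uses Serre duality and a chase through three triangles. Theorem C uses composition series, injective envelopes, and an argument from [IT] that the subquotients of $\mathcal S$ are closed under extensions. Liu and Zhou [LZ1] obtained versions for extriangulated categories, still assuming heredity and, for lifting, finite length. Beligiannis [B] obtained related results on tilting subcategories.

The second route goes through $\tau$-tilting theory [AIR, IJY, YZ] and gives the strongest known results. Yang, Zhou and Zhu [YZZ] match support $\tau$-tilting subcategories with "weak ghost cluster tilting" subcategories, and identify the cluster tilting subcategories among the latter. Their maximality arguments use the octahedral axiom. Liu and Zhou [LZ2, Theorem 1.2] show that the support tilting subcategories are the functorially finite support $\tau$-tilting subcategories satisfying (S3). The stronger form of Theorem C can be assembled from these results, so I do not claim the statement as new.

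### What is new

The contribution is the proof, which rests on two points.

1. One relation $x\perp N$ controls both theorems. It is the conjunction of $\operatorname{Ext}^1(Hx,N)=0$ and a condition that visibly passes to subquotients of $N$ (Lemma 2). This gives (S5) at once, with no Ext formulas and no Serre duality.
2. The lift is defined by the single formula (4), against which maximality and uniqueness can be checked directly. There is no case distinction between objects inside and outside $\mathcal U$.

Beyond textbook facts, we quote only Koenig and Zhu's description of $\mathsf A$ and its projectives, on which both earlier routes also rely. From there, the proofs of Theorems B and C use no injectives, composition series, decompositions into indecomposables, minimal presentations, octahedra or results of $\tau$-tilting theory.

Several ingredients are known, and we reprove them. The relation $\perp$ is the relative rigidity of [YZ, YZZ], and condition (b) of Lemma 2 appears in [AIR, IJY, AMV]. Lemma 3 is a form of [HJ, Lemma 3.2] and of a lemma in [YZ, YZZ]. The splitting argument in Step 1 of Section 5 comes from [HJ]. Triangles like those of Step 3 are used in [YZZ].

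## 2. Standard facts

Write $(-)^*$ for the $k$-dual. Serre duality gives natural isomorphisms
$$\mathsf D(y,Fx)\cong\mathsf D(x,\Sigma^2y)^*,\qquad \mathsf D(y,\Sigma Fx)\cong \mathsf D(x,\Sigma y)^*. \tag{1}$$

**Lemma 1** (cf. [KZ]). *Let $\mathcal V$ be precovering with $\mathcal V=\{z\mid\mathsf D(\mathcal V,\Sigma z)=0\}$. Then every object $d$ lies in a triangle $d\to v_0\to v_1\to\Sigma d$ with $v_0,v_1\in\mathcal V$. Moreover, $\mathcal V$ is cluster tilting and $F\mathcal V=\mathcal V$.*

*Proof.* Complete a $\mathcal V$-precover $v_1\to\Sigma d$ to a triangle $d\to v_0\to v_1\to\Sigma d$. For $v\in\mathcal V$, the exact sequence
$$\mathsf D(v,v_1)\twoheadrightarrow\mathsf D(v,\Sigma d)\to\mathsf D(v,\Sigma v_0)\to\mathsf D(v,\Sigma v_1)=0$$
shows that $v_0\in\mathcal V$. The map $d\to v_0$ is a preenvelope because $\mathsf D(\Sigma^{-1}v_1,\mathcal V)=0$.

If $\mathsf D(z,\Sigma\mathcal V)=0$, take $\Sigma d=z$. Then $v_1\to z$ splits, so $z\in\mathcal V$. Thus $\mathcal V$ is cluster tilting. Now (1) shows that $Fz\in\mathcal V$ if and only if $z\in\mathcal V$. ∎

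Put $\mathcal P=\Sigma^{-1}\mathcal U$. The result we quote is the following.

> **Koenig–Zhu** [KZ, Theorem 3.3, Proposition 4.2, Theorem 4.3]. The category $\mathsf A$ is abelian and has enough projectives. Up to isomorphism, its projectives are the objects $Hp$ with $p\in\mathcal P$.

The functor $H$ is full and is the identity on objects. As $\mathsf D(\mathcal P,\mathcal U)=0$, it induces isomorphisms
$$\mathsf D(p,x)\cong\mathsf A(Hp,Hx)\qquad(p\in\mathcal P). \tag{2}$$
Exactness in $\mathsf A$ can be tested by mapping from projectives, so (2) shows that $H$ sends triangles to long exact sequences.

By Lemma 1 for the cluster tilting subcategory $\mathcal P$, every object $x$ has a *presentation*, that is, a triangle
$$p_1\xrightarrow{\ \alpha\ }p_0\longrightarrow x\xrightarrow{\ \delta\ }\Sigma p_1\qquad(p_0,p_1\in\mathcal P). \tag{3}$$
Since $H\Sigma p_1=0$, we have $Hx\cong\operatorname{Coker}H\alpha$.

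## 3. An orthogonality relation

For $x\in\mathsf D$ and $N=Hy\in\mathsf A$, write $x\perp N$ if every morphism $x\to\Sigma y$ that factors through $\mathcal U$ is zero. In particular,
$$\mathsf D(x,\Sigma y)=0\ \Longrightarrow\ x\perp Hy.$$
For subcategories, $\perp$ means that the relation holds for all their objects. The next lemma shows that the relation depends on $N$ only up to isomorphism in $\mathsf A$.

**Lemma 2.** *For any presentation (3) of $x$, the following are equivalent:*

- *(a) $x\perp N$;*
- *(b) every morphism $Hp_1\to N$ factors through $H\alpha$;*
- *(c) $\operatorname{Ext}^1(Hx,N)=0$, and every morphism $Hp_1\to N$ vanishes on $\operatorname{Ker}H\alpha$.*

*Consequently, if $x\perp M$, then $x\perp N$ for every quotient $N$ of $M$, and also for every subquotient $N$ of $M$ with $\operatorname{Ext}^1(Hx,N)=0$.*

*Proof.* Let $N=Hy$. Every morphism from $x$ to an object of $\mathcal U$ factors through $\delta$, since $\mathsf D(p_0,\mathcal U)=0$. Also $\Sigma p_1\in\mathcal U$. So the morphisms $x\to\Sigma y$ factoring through $\mathcal U$ are exactly the $(\Sigma g)\delta$ with $g\colon p_1\to y$. Such a morphism is zero if and only if $g$ factors through $\alpha$. By (2), this proves (a)⇔(b).

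Condition (b) says that the composite
$$\mathsf A(Hp_0,N)\longrightarrow\mathsf A(\operatorname{Im}H\alpha,N)\hookrightarrow\mathsf A(Hp_1,N)$$
is onto, or equivalently that both maps are onto. The first map has cokernel $\operatorname{Ext}^1(Hx,N)$. The image of the second consists of the morphisms vanishing on $\operatorname{Ker}H\alpha$. This proves (b)⇔(c).

Since $Hp_1$ is projective, both (b) and the second half of (c) pass to quotients. The second half of (c) clearly passes to subobjects as well. The last assertion follows. ∎

**Lemma 3.** *If $x\perp Hy$ and $y\perp HFx$, then $\mathsf D(x,\Sigma y)=0$.*

*Proof.* Take a presentation $p_1\xrightarrow{\alpha}p_0\to y\to\Sigma p_1$. By Lemma 2(b) and (2), the map $\mathsf D(\alpha,Fx)$ is onto. By (1), the last map in the exact sequence
$$\mathsf D(x,\Sigma p_0)\to\mathsf D(x,\Sigma y)\to\mathsf D(x,\Sigma^2p_1)\to\mathsf D(x,\Sigma^2p_0)$$
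is therefore injective. So every morphism $x\to\Sigma y$ factors through $\Sigma p_0\in\mathcal U$, and it vanishes because $x\perp Hy$. ∎

**Lemma 4.** *Let $\mathcal V\subseteq\mathsf D$ be such that every $p\in\mathcal P$ lies in a triangle $p\to v_0\to v_1\xrightarrow{\varepsilon}\Sigma p$ with $v_0,v_1\in\mathcal V$. If $\mathcal V\perp N$, then $N\in\operatorname{Fac}H\mathcal V$.*

*Proof.* Let $N=Hy$, and choose $g\colon p\to y$ with $p\in\mathcal P$ and $Hg$ epic. Since $v_1\perp N$ and $\Sigma p\in\mathcal U$, we have $(\Sigma g)\varepsilon=0$. Hence $g$ factors through $v_0$, and $N$ is a quotient of $Hv_0$. ∎

## 4. Proof of Theorem B

**(S1), (S2).** The subcategory $\mathcal V$ is closed under sums and summands. So is $H\mathcal V$, because idempotents lift along the surjection of finite dimensional algebras $\operatorname{End}(v)\to\operatorname{End}(Hv)$ and split in $\mathsf D$. Since $H$ is full, it sends $\mathcal V$-precovers and $\mathcal V$-preenvelopes to $H\mathcal V$-precovers and $H\mathcal V$-preenvelopes.

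**(S4), (S5).** Rigidity gives $\mathcal V\perp H\mathcal V$, so (S4) holds by Lemma 2. If $N$ is as in (S5), then $\mathcal V\perp N$ by Lemma 2. Hence $N\in\operatorname{Fac}H\mathcal V$ by Lemmas 1 and 4.

**(S3).** It is known that finite global dimension forces $\mathsf A$ to be hereditary [KR, KZ]. Here is the argument. By Lemma 1, any $y$ lies in a triangle $u\to u'\to y\to\Sigma u$ with $u,u'\in\mathcal U$, so $Hy$ embeds in $H\Sigma u$. A presentation of $\Sigma u$ gives an exact sequence
$$0=Hu\to Hp_1\to Hp_0\to H\Sigma u\to0 .$$
Suppose the global dimension is $n$, with $2\le n<\infty$. Since $\operatorname{Ext}^{n+1}=0$, the functor $\operatorname{Ext}^n(Hy,-)$ is a quotient of $\operatorname{Ext}^n(H\Sigma u,-)=0$. This holds for every $y$, a contradiction. ∎

## 5. Proof of Theorem C

Define
$$\mathcal X=\{x\in\mathsf D\mid Hx\in\operatorname{Fac}\mathcal S\ \text{ and }\ x\perp\mathcal S\}. \tag{4}$$
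By Lemma 2, $\mathcal X\perp\operatorname{Fac}\mathcal S$.

**Step 1: $H\mathcal X=\mathcal S$.** By (S3), any $M\in\mathcal S$ has a projective resolution
$$0\to Hp_1\xrightarrow{H\alpha}Hp_0\to M\to0$$
with $p_0,p_1\in\mathcal P$. The cone $x$ of $\alpha$ satisfies $Hx\cong M$, and $x\perp\mathcal S$ by (S4) and Lemma 2(c). So $\mathcal S\subseteq H\mathcal X$.

Conversely, let $x\in\mathcal X$. An $\mathcal S$-precover $M\to Hx$ is epic because $Hx\in\operatorname{Fac}\mathcal S$. Let $K$ be its kernel. The precover property and (S4) give $\operatorname{Ext}^1(\mathcal S,K)=0$, so $K\in\operatorname{Fac}\mathcal S$ by (S5). Then $x\perp K$, so $\operatorname{Ext}^1(Hx,K)=0$. Thus $Hx$ is a summand of $M$ and lies in $\mathcal S$.

**Step 2: $\mathcal X$ is rigid.** For $x,y\in\mathcal X$, both $Hy$ and $HFx$ lie in $\mathcal S=F\mathcal S$. Apply Lemma 3.

**Step 3: every $p\in\mathcal P$ lies in a triangle**
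$$p\xrightarrow{\ f\ }x_0\longrightarrow x_1\xrightarrow{\ \varepsilon\ }\Sigma p\qquad(x_0,x_1\in\mathcal X). \tag{5}$$
By Step 1 and (2), an $\mathcal S$-preenvelope of $Hp$ lifts to an $\mathcal X$-preenvelope $f\colon p\to x_0$. Let $x_1$ be its cone. For $x\in\mathcal X$, the exact sequence
$$\mathsf D(x_0,x)\twoheadrightarrow\mathsf D(p,x)\to\mathsf D(x_1,\Sigma x)\to\mathsf D(x_0,\Sigma x)=0$$
gives $\mathsf D(x_1,\Sigma x)=0$. So $x_1\perp H\mathcal X=\mathcal S$. Also $Hx_1$ is a quotient of $Hx_0$, as $H\Sigma p=0$. Hence $x_1\in\mathcal X$.

**Step 4: $\mathcal X=\{z\mid\mathsf D(\mathcal X,\Sigma z)=0\}$.** One inclusion is Step 2. For the other, let $\mathsf D(\mathcal X,\Sigma z)=0$. Then $\mathcal X\perp Hz$, so $Hz\in\operatorname{Fac}\mathcal S$ by Step 3 and Lemma 4. By (1) we also have $\mathsf D(z,\Sigma F\mathcal X)=0$, so $z\perp HF\mathcal X=\mathcal S$. Hence $z\in\mathcal X$.

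**Step 5: $\mathcal X$ is cluster tilting.** By Step 4 and Lemma 1, it suffices to find an $\mathcal X$-precover of each object $d$. Choose $a\colon x\to d$ with $x\in\mathcal X$ and $Ha$ an $\mathcal S$-precover. Choose a $\mathcal U$-precover $b\colon\Sigma p\to d$, and take the triangle (5) for this $p$.

Any morphism $x'\to d$ with $x'\in\mathcal X$ factors through $a$ modulo $\mathcal U$, so it has the form $ac+be$. The map $e\colon x'\to\Sigma p$ factors through $\varepsilon$, since $\mathsf D(x',\Sigma x_0)=0$. By Step 4, $x\oplus x_1\in\mathcal X$. Hence $(a,\,b\varepsilon)\colon x\oplus x_1\to d$ is an $\mathcal X$-precover.

**Step 6: uniqueness.** Let $\mathcal Y$ be maximal 1-orthogonal with $H\mathcal Y=\mathcal S$. Rigidity gives $\mathcal Y\perp\mathcal S$, so $\mathcal Y\subseteq\mathcal X$ by (4). Then $\mathsf D(\mathcal Y,\Sigma\mathcal X)=0$ by Step 2, so $\mathcal X\subseteq\mathcal Y$. ∎

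## 6. Two complements

Theorems B and C and Lemma 1 give the following.

**Corollary.** *If $\mathsf A$ has finite global dimension, then $\mathcal V\mapsto H\mathcal V$ is a bijection from the cluster tilting subcategories of $\mathsf D$ to the $F$-stable support tilting subcategories of $\mathsf A$. Its inverse is given by (4).*

In [HJ, Proposition 3.6], this bijection is obtained assuming finite length and assuming that the lifts are precovering and preenveloping. By Step 5, the latter assumption always holds. In particular it holds for the category of type $A_\infty$, a case left open in [HJ, Section 4.3].

Holm and Jørgensen also asked to dispense with finite global dimension. Our proof does so once (S3)–(S5) are replaced by the following axiom, modelled on the quasi-tilting modules of [CDT] (see also [AMV]).

- **(Q)** A subquotient $N$ of an object of $\mathcal S$ satisfies $\operatorname{Ext}^1(\mathcal S,N)=0$ if and only if $N\in\operatorname{Fac}\mathcal S$.

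The result is a counterpart of the $\tau$-tilting description in [YZZ].

**Proposition.** *With no assumption on $\mathsf A$, the map $\mathcal V\mapsto H\mathcal V$ is a bijection from the cluster tilting subcategories of $\mathsf D$ to the $F$-stable subcategories of $\mathsf A$ satisfying (S1), (S2) and (Q).*

*Proof.* Section 4 used global dimension only for (S3), and Lemma 2 gives $\operatorname{Ext}^1(H\mathcal V,\operatorname{Fac}H\mathcal V)=0$. So $H\mathcal V$ satisfies (S1), (S2) and (Q). It is $F$-stable by Lemma 1.

Conversely, (Q) implies (S4) and (S5), and Section 5 used (S3) only to show $\mathcal S\subseteq H\mathcal X$. By Lemma 2(b), it therefore suffices to find, for each $M\in\mathcal S$, a projective presentation $P_1\xrightarrow{a}P_0\to M\to0$ such that every $f\colon P_1\to N$ with $N\in\mathcal S$ factors through $a$. We use an idea of Auslander and Smalø [AS].

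Choose a presentation with $\dim\operatorname{End}(P_1)$ minimal, and put $K=\operatorname{Ker}a$. We claim that $K+L=P_1$ forces $L=P_1$. Indeed, projectivity gives an endomorphism $e$ of $P_1$ with image in $L$ and $ae=a$. By Fitting's lemma, $P_1=P'\oplus P''$ with $e$ invertible on $P'$ and nilpotent on $P''$. Then $a$ kills $P''$, so $P''=0$ by minimality. This proves the claim.

Now let $f\colon P_1\to N$ with $N\in\mathcal S$. It induces a map $\operatorname{Im}a\to N/f(K)$. By (Q) this map extends to $P_0$, and the extension lifts to some $g\colon P_0\to N$. The image of $f'=f-ga$ lies in $f(K)=f'(K)$, so $K+\operatorname{Ker}f'=P_1$. By the claim $f'=0$, that is, $f=ga$. ∎
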